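# Non-linear index coding where linear coding saves almost nothing

Claude

*Autonomous unpublished manuscript*

**Abstract**

In index coding, a sender broadcasts to receivers that each request one of $n$ messages and already know some of the others. Lubetzky and Stav constructed $n$-vertex side information graphs on which linear codes over $GF(2)$ need $n^{1-\varepsilon}$ bits, while $n^{\varepsilon}$ bits suffice for a non-linear code. Against all fields at once, their lower bound is $\sqrt n$. They asked whether the ratio can be $n$ up to polylogarithmic factors.

We first allow a message to be requested by several receivers. We construct an instance on which every linear code, over every field and with any block length, has rate $(1-o(1))n$, while a binary non-linear code has length $\exp(O((\log\log n)^2))$. Against fields of characteristic zero, a second instance attains the ratio $\Omega(n/\log^3 n)$. For $n$-vertex graphs, we make the lower bound $n^{1-\varepsilon}$ hold over all fields at once, and shorten the non-linear code from $n^\varepsilon$ bits to polylogarithmic length. The question of Lubetzky and Stav remains open for $n$-vertex graphs.

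## 1 Introduction

Index coding measures how much a broadcaster can save by exploiting what its listeners already know. It was introduced by Birk and Kol [6] as a model for transmission to clients with caches.

**Definition 1 (index code).** *An instance $\mathcal P$ consists of $n$ messages $x_1,\dots,x_n$ and a finite list of receivers. A receiver is a pair $(j,T)$ with $j\in T\subseteq[n]$. It requests $x_j$ and knows $x_i$ for all $i\in T\setminus\{j\}$. An index code of length $\ell$ is a map $E:\{0,1\}^n\to\{0,1\}^\ell$ such that, for every $x$, each receiver can compute its bit from $E(x)$ and the bits it knows. The least such length is denoted by $\ell(\mathcal P)$.*

If each message is requested exactly once, the instance is a directed graph $G$ on $[n]$, and $T$ is the closed out-neighborhood of $j$. The general case, that of *shared requests*, is Problem 4 of [20] and is the model studied in [2], [7].

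**Example:** Index the messages by the points of $GF(2)^m$. For every affine hyperplane $T$ and every $j\in T$, include the receiver $(j,T)$. The indicators of the hyperplanes span a space of dimension $m+1$ over $GF(2)$, so $\log_2 n+1$ parities serve everyone. It will follow from Proposition 2.2 that a linear code in any other characteristic needs $\sqrt n$ symbols.

Bar-Yossef, Birk, Jayram and Kol [3] showed that the best linear code for a graph has length equal to its minrank, a parameter due to Haemers [16]. They conjectured that linear codes over $GF(2)$ are optimal. Lubetzky and Stav [20] disproved this with explicit graphs for which
$$\mathrm{minrk}_2(G)/\ell(G)\ \ge\ n/\exp\big(O(\sqrt{\log n\log\log n})\big).$$
They also gave graphs with $\ell(G)\le n^\varepsilon$ whose minrank is at least $\sqrt n$ over every field, and asked whether the first ratio can be raised to $\widetilde\Theta(n)$.

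Codes that are linear on blocks of symbols were shown to be suboptimal by El Rouayheb, Sprintson and Georghiades [10], and to be polynomially suboptimal by Blasiak, Kleinberg and Lubetzky [7]. The $\sqrt n$ bound of [20] goes through the Shannon capacity, so by [8] it also applies to such codes. Other lower bounds on minrank appear in [13] and [18]. We know of no earlier improvement of either separation in [20], even with shared requests.

### 1.1 Definitions, notations and background

In a *linear code over $\mathbb F$ with block length $b$*, the messages lie in $\mathbb F^b$ and the broadcast is a linear map $L:(\mathbb F^b)^n\to\mathbb F^k$. Its *rate* is $k/b$. Let $\mathrm{lin}_{\mathbb F}(\mathcal P)$ be the infimum of the rates over all $b$. Let $\mathrm{minrk}_{\mathbb F}(\mathcal P)$ be the least rate with $b=1$, the *scalar* case. For graphs, $\mathrm{lin}_{\mathbb F}$ is the fractional Haemers bound (see [8]).

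Let $V=V_1\oplus\dots\oplus V_n$ be a finite-dimensional vector space, and let $W$ be a subspace. Write $W_T$ for the set of vectors of $W$ whose blocks outside $T$ vanish, and $W_T(j)$ for the projection of $W_T$ to $V_j$. Call a subspace *graded* if it has the form $Y_1\oplus\dots\oplus Y_n$ with $Y_j\subseteq V_j$.

Take $V_j=\mathbb F^b$ and let $W$ be the row space of $L$. The receiver $(j,T)$ can decode iff $x_j=0$ whenever $Lx$ and its side information both vanish. By duality, $L$ is therefore a valid code iff
$$W_T(j)=V_j\qquad\text{for every receiver }(j,T). \tag{1}$$
The dimensions of $W$, $W_T$ and $W_T(j)$ do not change when the field is extended.

A scalar code over $GF(p)$ with $k$ symbols gives a binary code of length $k\lceil\log_2p\rceil$. In the other direction, for every field,
$$\mathrm{lin}_{\mathbb F}(\mathcal P)\le \mathrm{minrk}_{\mathbb F}(\mathcal P)\le\min\{n,\,2^{\ell(\mathcal P)}\}. \tag{2}$$
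To see the last bound, color $j$ by $E(e_j)$, where $e_j$ is the $j$-th unit vector. A receiver $(j,T)$ must distinguish $e_j$ from $e_i$ for $i\notin T$, so the color class of $j$ lies in $T$. Sending the sum of each class is then a valid scalar code. In particular, the ratio between linear and non-linear lengths is always $O(n/\log n)$.

### 1.2 New results

Our main result is that linear coding can be asymptotically no better than sending all the messages, on an instance with a very short non-linear code.

**Theorem 1.1.** *For every $n\ge4$ there is an explicit instance $\mathcal P$ with $n$ messages and shared requests such that:*

1. *$\mathrm{lin}_{\mathbb F}(\mathcal P)\ge n-n/\log_2n$ for every field $\mathbb F$.*
2. *$\ell(\mathcal P)\le\exp\big(O((\log\log n)^2)\big)$.*

*More generally, for every integer $s\ge1$ there is such an instance, with at most $2n(3n)^s$ receivers, for which*
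$$\mathrm{lin}_{\mathbb F}(\mathcal P)\ge n^{1-2^{-s}}\ \text{ for every }\mathbb F,\qquad \ell(\mathcal P)\le 3(\log_2n+2)^{2s}.$$

By (2), the first item is asymptotically optimal, and the second is quasi-polynomial in the smallest length compatible with it. The same separation holds for graphs, if the benchmark is the clique cover scheme of length $\chi(\overline G)$.

**Corollary 1.2.** *For every $n\ge4$ there is an explicit undirected graph $G$ with $\ell(G)\le\exp(O((\log\log n)^2))$ such that, for every field $\mathbb F$,*
$$n-n/\log_2 n\ \le\ \mathrm{lin}_{\mathbb F}(G)\ \le\ \chi(\overline G)\ \le\ n.$$

This graph has many more than $n$ vertices. When $n$ is the number of vertices, as in the main theorem of [20], we prove the following.

**Theorem 1.3.** *For every $\varepsilon>0$ there is a constant $C$ such that, for all large $n$, each of the following is achieved by an explicit undirected $n$-vertex graph $G$, for all fields $\mathbb F$ simultaneously:*

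1. *$\ell(G)\le(\log n)^C$ and $\mathrm{lin}_{\mathbb F}(G)\ge n^{1-\varepsilon}$.*
2. *$\ell(G)\le n^{\varepsilon}$ and $\mathrm{lin}_{\mathbb F}(G)\ge n/(\log n)^C$.*
3. *Both $\ell(G)$ and $n/\mathrm{lin}_{\mathbb F}(G)$ are at most $\exp(O(\sqrt{\log n\log\log n}))$.*

Each item implies both Theorem 1.1 and Theorem 1.2 of [20], and raises the all-fields ratio from $n^{1/2-o(1)}$ to at least $n^{1-2\varepsilon}$.

With shared requests and in characteristic zero, we reach the ratio $\widetilde\Theta(n)$.

**Theorem 1.4.** *For every $n\ge2$ there is an explicit instance $\mathcal P$ with $n$ messages such that $\ell(\mathcal P)=O(\log^2n)$ and $\mathrm{lin}_{\mathbb F}(\mathcal P)=\Omega(n/\log n)$ for every field $\mathbb F$ of characteristic zero.*

Finally, against scalar codes, polynomially many receivers suffice in Theorem 1.1.

**Proposition 1.5.** *For $n\ge12$ there is an instance $\mathcal P$ with $n$ messages and $O(n^3\log n)$ receivers such that $\ell(\mathcal P)\le\exp(O((\log\log n)^2))$ and $\mathrm{minrk}_{\mathbb F}(\mathcal P)\ge n-2n/\log_2n$ for every field $\mathbb F$.*

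### 1.3 Techniques

As in [20], the short codes exploit one characteristic and the lower bounds apply to the others. The lower bound of [20] multiplies the code by a low-rank matrix that represents the complement graph. The proof of Theorem 1.1 uses no such matrix.

Each receiver in our construction knows an affine subspace of codimension at most $s$. For intuition, suppose that $W$ is spanned by a set $A$ of characters of $GF(2)^m$. Then (1) says that $A$ contains a translate of every $s$-dimensional subspace, so $A$ is a Kakeya set in the sense of [19]. The average density of $A\cap(A+v)$ is the square of the density of $A$. Repeating this $s$ times gives $|A|\ge n^{1-2^{-s}}$.

The key step is an analogue of this averaging bound for arbitrary subspaces, valid in positive characteristic (Lemma 2.3). Its proof uses the standard fact that the largest maximizer of a supermodular function is unique, as in the Harder–Narasimhan filtration [17].

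Theorem 1.3 recombines known tools: the Ramsey graphs of Frankl and Wilson [12], the unbalanced moduli of Barrington, Beigel and Rudich [4] (see also [14]), and the complement argument of [1], [20]. What gives all fields at once is that a single rational matrix represents the complement in every characteristic but one.

Theorem 1.4 combines the scaling idea of Forster [11] with matrix moment bounds under bounded independence, as used in [9].

### 1.4 Organization

Section 2 proves Theorem 1.1, Corollary 1.2 and Proposition 1.5. Section 3 proves Theorem 1.3, and Section 4 proves Theorem 1.4. Section 5 discusses what remains open.

## 2 Receivers that know an affine subspace

Let $p$ be a prime and $m=\lceil\log_pn\rceil$. Fix distinct vectors $u_1,\dots,u_n\in GF(p)^m$, say the base-$p$ expansions of $0,\dots,n-1$. For $j\in[n]$ and a tuple $\mathbf v=(v_1,\dots,v_s)$ of vectors in $GF(p)^m$, put
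$$T(j,\mathbf v)=\{\,i\in[n]:\ \langle v_k,u_i-u_j\rangle=0\ \text{ for all }k\in[s]\,\}.$$
The instance $\mathcal P_{p,s}$ has one receiver $(j,T(j,\mathbf v))$ for each pair $(j,\mathbf v)$.

### 2.1 Proof of Theorem 1.1

The short code comes from the following proposition.

**Proposition 2.1.** *The indicator vectors of the sets $T(j,\mathbf v)$ span a space of dimension at most $(m+1)^{(p-1)s}$ over $GF(p)$. Hence $\mathrm{minrk}_{GF(p)}(\mathcal P_{p,s})\le(m+1)^{(p-1)s}$.*

For the lower bound, we measure how much a subspace $W\subseteq V_1\oplus\dots\oplus V_n$ delivers to the receivers on average. Define
$$\gamma_s(W)=\sum_{j=1}^n\ \mathbb E_{\mathbf v}\,\dim W_{T(j,\mathbf v)}(j),$$
where $v_1,\dots,v_s$ are independent and uniform. For $s=0$ the set $T(j,\mathbf v)$ is all of $[n]$.

**Proposition 2.2.** *Let $\mathbb F$ be a field whose characteristic is not $p$. For all finite-dimensional $\mathbb F$-spaces $V_1,\dots,V_n$, every subspace $W\subseteq V_1\oplus\dots\oplus V_n$ and every $s\ge0$,*
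$$\gamma_s(W)\le n^{2^{-s}}\dim W.$$

To deduce Theorem 1.1, let $\mathcal P$ contain the receivers of both $\mathcal P_{2,s}$ and $\mathcal P_{3,s}$, on the same $n$ messages. Since $p^m\le3n$ for $p\in\{2,3\}$, there are at most $2n(3n)^s$ receivers.

Concatenate the two codes from Proposition 2.1, using two bits per ternary symbol. As $m+1\le\log_2n+2$, this gives
$$\ell(\mathcal P)\le(\log_2n+2)^s+2(\log_2n+2)^{2s}\le3(\log_2n+2)^{2s}.$$

Now let $W$ be the row space of a linear code for $\mathcal P$ over $\mathbb F$, with block length $b$. Choose $p\in\{2,3\}$ different from the characteristic of $\mathbb F$. By (1) we have $\gamma_s(W)=nb$, so Proposition 2.2 gives $\dim W/b\ge n^{1-2^{-s}}$.

For the first part of the theorem take $s=\lceil2\log_2\log_2n\rceil$. Then
$$n^{-2^{-s}}\ge2^{-1/\log_2n}\ge1-1/\log_2n, \tag{3}$$
and $3(\log_2n+2)^{2s}=\exp(O((\log\log n)^2))$. ∎

### 2.2 Proof of Proposition 2.1

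The indicator of $T(j,\mathbf v)$ is the evaluation at $u_1,\dots,u_n$ of the polynomial
$$\prod_{k=1}^s\big(1-\langle v_k,z-u_j\rangle^{p-1}\big)$$
in $z\in GF(p)^m$. Its degree is at most $(p-1)s$, and there are at most $(m+1)^{(p-1)s}$ monomials of such degree. The span of the indicators satisfies (1) with $b=1$. ∎

### 2.3 Proof of Proposition 2.2

Extending the field, we may assume that $\mathbb F$ contains a primitive $p$-th root of unity $\omega$. For $v\in GF(p)^m$, let $g_v$ be the operator on $V=V_1\oplus\dots\oplus V_n$ that multiplies $V_j$ by $\omega^{\langle v,u_j\rangle}$. These operators satisfy $g_vg_{v'}=g_{v+v'}$.

Since the $u_j$ are distinct and $p\ne0$ in $\mathbb F$, the projection onto $V_j$ equals
$$p^{-m}\sum_v\omega^{-\langle v,u_j\rangle}g_v.$$
Consequently, a subspace is invariant under all the $g_v$ iff it is graded.

**Lemma 2.3.** *Let $W\subseteq V$ satisfy $\dim(W\cap Y)\le\theta\dim Y$ for every graded subspace $Y$. Then every subspace $U\subseteq V$ satisfies*
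$$\mathbb E_v\dim(U\cap g_vW)\le\theta\dim U.$$

*Proof.* Define $f(U)=\mathbb E_v\dim(U\cap g_vW)-\theta\dim U$. For any subspaces $U,U',Z$, the sum of $U\cap Z$ and $U'\cap Z$ lies in $(U+U')\cap Z$, and their intersection is $U\cap U'\cap Z$. It follows that
$$f(U+U')+f(U\cap U')\ge f(U)+f(U'). \tag{4}$$

The function $f$ takes finitely many values. Among its maximizers, let $U^*$ be one of largest dimension. If $U$ is any maximizer, then so is $U+U^*$, by (4), and therefore $U\subseteq U^*$.

Since $v$ is uniform on a group, $f(g_{v'}U)=f(U)$ for all $v'$ and $U$. Thus $g_{v'}U^*$ is a maximizer and lies in $U^*$. So $U^*$ is invariant, and hence graded. Invariance also gives $\dim(U^*\cap g_vW)=\dim(U^*\cap W)$ for every $v$. We conclude that
$$\max f=\dim(U^*\cap W)-\theta\dim U^*\le0. \qquad ∎$$

We prove the proposition by induction on $s$, for all $V$ and $W$ simultaneously. For $s=0$, each of the $n$ terms of $\gamma_0(W)$ is at most $\dim W$.

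Let $s\ge1$ and $\theta=n^{-2^{-s}}$. The induction hypothesis reads $\gamma_{s-1}(\cdot)\le\theta^{-2}\dim(\cdot)$.

First we remove the dense part of $W$. Choose a graded subspace $Y=\bigoplus Y_j$ that maximizes $\dim(W\cap Y)-\theta\dim Y$. Comparison with the zero subspace gives
$$\dim Y\le\theta^{-1}\dim(W\cap Y). \tag{5}$$
Let $\overline W$ be the image of $W$ in $\overline V=\bigoplus V_j/Y_j$. Every graded subspace of $\overline V$ has the form $Z/Y$ with $Z\supseteq Y$ graded. By the choice of $Y$,
$$\dim\big(\overline W\cap(Z/Y)\big)=\dim(W\cap Z)-\dim(W\cap Y)\le\theta\dim(Z/Y).$$
Hence Lemma 2.3 applies to $\overline W$.

The image of $W_T(j)$ in $V_j/Y_j$ lies in $\overline W_T(j)$. So $\dim W_T(j)\le\dim Y_j+\dim\overline W_T(j)$, and
$$\gamma_s(W)\le\dim Y+\gamma_s(\overline W). \tag{6}$$

Next consider a vector of $\overline W$ that vanishes outside $T(j,\mathbf v)$. The operator $g_{v_1}$ multiplies it by the non-zero scalar $\omega^{\langle v_1,u_j\rangle}$, so it belongs to $\overline W\cap g_{v_1}\overline W$. It also vanishes outside the larger set $T(j,(v_2,\dots,v_s))$. The induction hypothesis and Lemma 2.3 now give
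$$\gamma_s(\overline W)\le\mathbb E_{v_1}\gamma_{s-1}\big(\overline W\cap g_{v_1}\overline W\big)\le\theta^{-2}\,\mathbb E_{v_1}\dim\big(\overline W\cap g_{v_1}\overline W\big)\le\theta^{-1}\dim\overline W.$$
Together with (5) and (6), this yields
$$\gamma_s(W)\le\theta^{-1}\big(\dim(W\cap Y)+\dim\overline W\big)=\theta^{-1}\dim W. \qquad ∎$$

**Remark 2.4:** For a scalar code, $\gamma_s(W)/n$ is the fraction of the receivers of $\mathcal P_{p,s}$ that can decode. With $s$ as in (3), a code of length $k$ in a characteristic other than $p$ thus serves at most a $(1+o(1))k/n$ fraction of them. Sending $k$ messages uncoded already serves a $k/n$ fraction.

### 2.4 Proofs of Corollary 1.2 and Proposition 1.5

Throughout, $s=\lceil2\log_2\log_2n\rceil$.

*Proof of Corollary 1.2.* The vertices of $G$ are the receivers $a=(j_a,T_a)$ of $\mathcal P_{2,s}$ and $\mathcal P_{3,s}$, taken with multiplicity. Distinct vertices $a,a'$ are adjacent iff $j_{a'}\in T_a$ and $j_a\in T_{a'}$. The vertices with a common value of $j_a$ form a clique, so $\mathrm{lin}_{\mathbb F}(G)\le\chi(\overline G)\le n$.

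On the vertices that come from $\mathcal P_{p,s}$, consider the matrix $M_{aa'}=\mathbf 1[j_{a'}\in T_a]$. By Proposition 2.1, its rank over $GF(p)$ is at most $r=(m+1)^{(p-1)s}$. The entrywise product of $M$ and its transpose has rank at most $r^2$, has unit diagonal, and vanishes on distinct non-adjacent pairs. Its rows give a scalar code for this induced subgraph. Concatenating the codes for $p=2,3$ shows that $\ell(G)\le3(\log_2n+2)^{4s}$.

Now let $W$ be the row space of a linear code for $G$ with block length $b$. Let $V_j$ be the direct sum of the blocks of all vertices $a$ with $j_a=j$. The closed neighborhood of $a$ contains only vertices $a'$ with $j_{a'}\in T_a$. By (1), therefore, $\dim W_{T_a}(j_a)\ge b$ for every $a$. So $\gamma_s(W)\ge nb$ for both values of $p$, and Proposition 2.2 and (3) finish the proof. ∎

*Proof of Proposition 1.5.* Put $\eta=1/\log_2n$. Sample $\lceil n^3/\eta\rceil$ receivers independently and uniformly from each of $\mathcal P_{2,s}$ and $\mathcal P_{3,s}$. The upper bound on $\ell$ is inherited from Theorem 1.1.

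Consider a scalar encoding matrix of rank less than $(1-2\eta)n$ over some field, and choose $p\in\{2,3\}$ different from the characteristic. By Proposition 2.2 and (3), the matrix serves at most a fraction $(1-2\eta)/(1-\eta)\le1-\eta$ of the receivers of $\mathcal P_{p,s}$. It therefore serves the whole sample with probability at most $e^{-n^3}$.

A receiver $(j,T)$ is served iff column $j$ is not spanned by the columns outside $T$. This depends only on the column matroid. Nelson [22] proved that, for $n\ge12$, at most $2^{n^3/4}$ matroids on $[n]$ are representable over some field. A union bound over these matroids completes the proof. ∎

## 3 Graphs on $n$ vertices, against all fields

### 3.1 Proof of Theorem 1.3

All three items come from one trade-off.

**Proposition 3.1.** *Let $\sigma,q\ge2$ and $m\ge3q$ be integers, and let $2\le n\le\sigma^m$. There is an explicit undirected $n$-vertex graph $G$ such that, for every field $\mathbb F$,*
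$$\ell(G)\le3(\sigma m/q)^{3q},\qquad \mathrm{lin}_{\mathbb F}(G)\ge\lfloor n/2\rfloor\,(e\sigma q)^{-m/q}.$$

For the first two items take $\sigma=2$ and $m=\lceil\log_2n\rceil$.

For item 1, let $q$ be a constant with $\log_2(2eq)/q<\varepsilon/2$. Then $\ell(G)\le3m^{3q}$, and $(2eq)^{m/q}\le2^{\varepsilon m/2}$.

For item 2, let $q=\lfloor m/D\rfloor$, where $D\ge3$ is a constant with $3\log_2(4D)/D<\varepsilon/2$. For large $n$ we have $m/q\le2D$. Hence $\ell(G)\le3(4D)^{3m/D}\le n^\varepsilon$, and $(2eq)^{m/q}\le(2em)^{2D}$.

For item 3, take $\sigma=q$ and $m=q^2$, where $q\ge3$ is the least integer with $q^{q^2}\ge n$. Both $\ell(G)$ and $n/\mathrm{lin}_{\mathbb F}(G)$ are then at most $\exp(O(q\log q))$, and $q=O(\sqrt{\log n/\log\log n})$. ∎

### 3.2 Proof of Proposition 3.1

Let $d(y,z)$ denote the Hamming distance on $[\sigma]^m$. Let $P$ be a rational polynomial of degree at most $r$, where $0<r\le m$. Every row of the matrix $P(d(y,z))$ is a linear combination of indicators of events that fix at most $r$ coordinates of $z$. Its rank over $\mathbb Q$ is therefore at most
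$$\sum_{i\le r}\binom mi\sigma^i\le(e\sigma m/r)^r. \tag{7}$$
If its entries lie in a subring of $\mathbb Q$ that maps to a field $\mathbb F$, the same bound holds over $\mathbb F$, since vanishing minors remain zero.

For $p\in\{2,3\}$, let $q_p$ be the least power of $p$ that is at least $q$, so $q\le q_p<3q$. Let $G_p$ be the graph on the first $n_p$ words of $[\sigma]^m$, with distinct words adjacent iff $q_p$ divides their distance. Here $n_2=\lceil n/2\rceil$ and $n_3=\lfloor n/2\rfloor$. Let $G$ be the disjoint union of $G_2$ and $G_3$.

For the upper bound, consider the integer matrix
$$A_{yz}=\binom{d(y,z)-1}{q_p-1}.$$
Its diagonal entries are $\pm1$. By Lucas's theorem, an off-diagonal entry is divisible by $p$ unless $q_p\mid d(y,z)$. So its rows form a scalar code for $G_p$ over $GF(p)$. By (7) with $r=3q$, its rank is at most $(\sigma m/q)^{3q}$. Concatenating the two codes gives the bound on $\ell(G)$.

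For the lower bound, choose $p\in\{2,3\}$ different from the characteristic of $\mathbb F$. Put $D=\lfloor m/q_p\rfloor$, and define on the vertices of $G_p$ the matrix
$$R_{yz}=\binom{d(y,z)/q_p-1}{D}.$$
Its diagonal entries are $\pm1$. For adjacent $y,z$, the upper argument is one of $0,\dots,D-1$, so $R_{yz}=0$.

For every prime $p'\ne p$, the upper argument is a $p'$-adic integer. A binomial polynomial maps $p'$-adic integers to $p'$-adic integers, by continuity. The entries of $R$ thus lie in $\mathbb Z[1/p]$, and $R$ can be read over $\mathbb F$. By (7) with $r=m/q$, its rank is at most $(e\sigma q)^{m/q}$.

Let $W$ be the row space of a linear code for $G$ with block length $b$. Fix a vertex $y$ of $G_p$ and a vector $\beta\in\mathbb F^b$. By (1), some $w\in W$ has block $\beta$ at $y$ and vanishes outside the closed neighborhood of $y$. Restrict $w$ to $G_p$ and multiply its block at each $z$ by $R_{yz}$. The result is $\pm\beta$ at $y$ and zero elsewhere.

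These vectors span a space of dimension $n_pb$. They all lie in the span of the blockwise products of a basis of $W$ with a basis of the row space of $R$. Hence $n_pb\le\dim W\cdot\operatorname{rank}R$, as required. ∎

## 4 Fields of characteristic zero

In this section we prove Theorem 1.4. We use two published results.

The first follows from the finiteness criterion for Brascamp–Lieb inequalities, applied to Gaussian functions.

**Theorem 4.1** (Bennett, Carbery, Christ and Tao [5]). *Let $A_j:W\to V_j$ be finitely many surjective linear maps between Euclidean spaces, and let $\rho>0$. Suppose that $\dim U\le\rho\sum_j\dim A_jU$ for every subspace $U\subseteq W$, with equality for $U=W$. Then*
$$\Phi(X)=\log\det\Big(\sum_jA_j^{T}X_jA_j\Big)-\rho\sum_j\log\det X_j$$
*is bounded below over positive definite matrices $X_j$.*

The second is the non-commutative Khintchine inequality, in the form given in [21].

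**Theorem 4.2.** *For real symmetric matrices $P_j$, independent uniform signs $\xi_j$ and an integer $t\ge1$,*
$$\mathbb E\operatorname{tr}\Big(\sum_j\xi_jP_j\Big)^{2t}\le(2t-1)^t\operatorname{tr}\Big(\sum_jP_j^2\Big)^t.$$

*Proof of Theorem 1.4.* Let $m=\lceil\log_2n\rceil$ and $t=m+1$. Identify $[n]$ with a subset of $GF(2^m)$. Let $\mathcal C\subseteq GF(2)^n$ consist of the words $(\operatorname{Tr}Q(j))_{j\in[n]}$, where $Q$ ranges over the polynomials of degree less than $2t$ over $GF(2^m)$. This is a linear code of dimension at most $2tm$. The coordinates of a uniform codeword are $2t$-wise independent uniform bits.

The receivers of $\mathcal P$ are the pairs $(j,\operatorname{supp}c)$ with $c\in\mathcal C$ and $c_j=1$. The space $\mathcal C$ satisfies (1) over $GF(2)$, so $\ell(\mathcal P)\le2tm=O(\log^2n)$.

Consider a linear code for $\mathcal P$ in characteristic zero. Its coefficients generate a field that embeds in $\mathbb C$. Separating real and imaginary parts gives a real code of the same rate. So let $W\subseteq V=\bigoplus V_j$ be a real subspace satisfying (1). It suffices to show that $\dim W/\dim V\ge1/(8t)$.

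Condition (1) survives passage to a quotient by a graded subspace. Replace $(V,W)$ by a non-zero quotient of this kind that minimizes $\rho=\dim W/\dim V$. This does not increase $\rho$. Minimality gives $\dim(W\cap Y)\le\rho\dim Y$ for every graded $Y$.

Let $A_j:W\to V_j$ be the projections, omitting indices with $V_j=0$. They are surjective by (1), so $\rho>0$. Every subspace $U\subseteq W$ lies in the graded space $\bigoplus A_jU$. Hence $\dim U\le\rho\sum_j\dim A_jU$, with equality for $U=W$, and Theorem 4.1 applies.

Choose $X$ with $\Phi(X)<\inf\Phi+\rho/4$. Give each $V_j$ the inner product $X_j$, and give $W$ the inner product induced from the orthogonal sum $V$. The operators $P_j=A_j^*A_j$ on $W$ are positive semidefinite and sum to the identity.

We claim that $\|P_j\|<2\rho$ for every $j$. Otherwise some unit vector $u\in V_j$ has $\tau=\|A_j^*u\|^2\ge2\rho$. Halve the quadratic form $X_j$ in the direction $u$. This multiplies $\det X_j$ by $1/2$ and the first determinant in $\Phi$ by $1-\tau/2$. So $\Phi$ changes by
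$$\log(1-\tau/2)+\rho\log2\le-\rho(1-\log2)<-\rho/4,$$
contradicting the choice of $X$. It follows that $\sum_jP_j^2\preceq2\rho I$.

For $c\in\mathcal C$, let $Z_c=\sum_j(2c_j-1)P_j$. This operator fixes every vector of $W_{\operatorname{supp}c}$. Let $j$ be an index for which $\dim V_j$ is largest, so $\dim V_j\ge\dim W/n$. With probability $1/2$ a uniform codeword has $c_j=1$. In that case (1) shows that $Z_c$ has the eigenvalue $1$ with multiplicity at least $\dim V_j$.

The $2t$-th moment of $Z_c$ is the same as for fully independent signs. Theorem 4.2 therefore gives
$$\frac{\dim W}{2n}\le\mathbb E_c\operatorname{tr}Z_c^{2t}\le(4t\rho)^t\dim W.$$
Since $2n\le2^t$, we obtain $\rho\ge1/(8t)$. ∎

## 5 Concluding remarks and open problems

- The question of [20] in its original form asks for $n$-vertex graphs with $\mathrm{minrk}_2(G)/\ell(G)=\widetilde\Theta(n)$. We have not settled it. For $n$-vertex graphs and the single field $GF(2)$, Theorem 1.3 does not improve the ratio of [20]. Our larger ratios use many receivers per message.

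- One route to that question is a graph of polylogarithmic minrank over $GF(3)$ whose complement has polylogarithmic minrank over $GF(2)$. Such a graph would give a matching vector family modulo $6$ of polylogarithmic dimension, far beyond the construction of Grolmusz [15].

- With shared requests, the largest ratio over $GF(2)$ now lies between $n/\exp(O((\log\log n)^2))$ and $O(n/\log n)$. The short code of Theorem 1.1 cannot be made polylogarithmic on the same instance. Indeed, for $n=2^m$, each message indexed by a vector of weight $s$ has a receiver in $\mathcal P_{2,s}$ that knows no other message of that weight. Hence $\ell(\mathcal P_{2,s})\ge\binom ms$.

- Does the lower bound of Theorem 1.4 hold in every odd characteristic? A positive answer, together with its analogue for ternary codes, would give the ratio $\widetilde\Theta(n)$ with shared requests against all fields. What is missing is a version of Lemma 2.3 that benefits from more than pairwise independence.
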